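# How many Gaussians are needed to match moments? The Carathéodory number of the moment cone in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $d\ge2$ and let $n$ be large. We prove that the worst-case number of Gaussians needed to match moments of degree at most $2d$ on $\mathbb R^n$ is exactly $\binom{n+2d}{n}-(n+1)^2$. The Carathéodory number of the closed moment cone is this number or one more. The lower bounds come from nonnegative polynomials whose finitely many real zeros impose as many conditions as the Jacobian ideal allows. We construct them using equidistribution in the space of lattices.

## 1. Introduction

Fix $d\ge2$ and put $D=2d$, $m=n+1$. Let $S_j$ be the space of real forms of degree $j$ in $z=(z_0,z')\in\mathbb R\times\mathbb R^n$, and let $N_j(m)=\dim S_j$. We identify forms with polynomials on $\mathbb R^n$ by setting $z_0=1$. Put
$$N=N_D(m)=\binom{n+2d}{n},\qquad r=N-(n+1)^2 .$$

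Let $\mathcal C\subset S_D^*$ be the convex cone generated by the evaluations $\delta_z$. It is the closure of the cone of moment functionals of measures on $\mathbb R^n$, and it is isomorphic to the cone of sums of $D$-th powers of real linear forms. The *rank* of $L\in\mathcal C$ is the least number of evaluations with sum $L$. We consider three numbers.

- $C(n,D)$ is the largest rank in $\mathcal C$, the *Carathéodory number*.
- $C_{\rm aff}(n,D)$ is the largest number of atoms in $\mathbb R^n$ needed to represent a moment functional on $\mathbb R^n$.
- $C_{\rm Gauss}(n,D)$ is the largest number of components needed to represent an interior point of $\mathcal C$ by a Gaussian mixture.

Mixtures have positive weights, arbitrary means and arbitrary positive definite covariances. The nonzero functionals they represent are exactly the interior points of $\mathcal C$ [3].

**Previous results.** All three numbers are at most $N$ by Richter's theorem [10]. Exact values are rare; see [2, 9]. To my knowledge, the best general bounds are the following. Di Dio and Kummer [5] proved that $C$ and $C_{\rm aff}$ are at least
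$$N-n\binom{n+d}{n}+\binom n2 ,$$
and di Dio [4] proved the same bound for $C_{\rm Gauss}$. In the other direction, $C_{\rm aff}$ and $C_{\rm Gauss}$ are at most $N-1$ [3], and González-Mazón, Hubard and Karasev [7] proved $C\le N-n-1$. These bounds leave a gap of order $n^{d+1}$.

**New results.**

**Theorem A.** *For every $d\ge2$ there is $n_0(d)$ such that, for all $n\ge n_0(d)$,*
$$C_{\rm Gauss}(n,2d)=\binom{n+2d}{n}-(n+1)^2 .$$
*A nonempty open set of moment functionals needs this many Gaussians.*

**Theorem B.**

1. *For all $d\ge2$ and $n\ge8$, every point of $\mathcal C$ has rank at most $r+1$, and every boundary point has rank at most $r$. Also $C_{\rm aff}\le N-\binom{n+1}2$.*
2. *For $n\ge n_0(d)$, some boundary point has rank exactly $r$. Thus $C(n,2d)\in\{r,r+1\}$. Also $C_{\rm aff}\ge r$.*

The forms $z_i\partial_jf$ vanish on the real zeros of any nonnegative form $f$, as observed in [7]. Our main construction shows that there need be no other equations.

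**Theorem C.** *For $n\ge n_0(d)$ there is a nonnegative $f\in S_D$ whose real projective zero set $Z$ is finite and contained in $\mathbb R^n$, such that the $(n+1)^2$ forms $z_i\partial_jf$ are a basis of the forms of degree $D$ vanishing on $Z$.*

The proof gives no explicit $n_0(d)$, and I do not decide between $r$ and $r+1$ for $C(n,D)$.

Sections 2 and 3 prove the upper bounds and deduce the lower bounds from Theorem C. Sections 4–7 prove Theorem C.

## 2. The upper bound for atoms

For closed $X\subset\mathbb{RP}^n$, let $\mathcal C(X)$ be the cone generated by evaluations at points of $X$. Let $I(X)\subset S_D$ be the space of forms vanishing on $X$, and put $h(X)=N-\dim I(X)=\dim\mathcal C(X)$.

A matrix $B$ acts on forms by $Bf(z)=\frac{d}{dt}f(e^{tB}z)|_{t=0}$. It *preserves* $X$ if $e^{tB}X=X$ for all $t$. Put
$$\beta=\min\{N_{D-1}(m-2),\ \tfrac12(N_{D-1}(m)-1)\}.$$
Then $\beta\ge m^2$ for $m\ge9$, and $\beta$ grows at least cubically in $m$.

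**Lemma 2.1.** *Let $\mathfrak g$ be a linear space of matrices preserving $X$, with $\mathrm{Id}\in\mathfrak g$. Every $L\in\mathcal C(X)$ is a sum of at most*
$$\max\{h(X)-\dim\mathfrak g+1,\ N-\beta\}$$
*evaluations at points of $X$. If $L$ lies on the relative boundary of $\mathcal C(X)$, the "$+1$" can be omitted.*

*Proof.* Start with $(X_0,L_0,\mathfrak g_0)=(X,L,\mathfrak g)$. Suppose $X_j\ne\emptyset$. Call $f$ *supporting* if $f\ge0$ on $X_j$ and $f\notin I(X_j)$. Its *drop* is $h(X_j)-h(X_j\cap\{f=0\})\ge1$.

- If $L_j$ is on the relative boundary of $\mathcal C(X_j)$, put $L_{j+1}=L_j$ and choose a supporting $f_j$ with $L_{j+1}(f_j)=0$.
- Otherwise, for each unit vector $x$ over $X_j$ there is a unique $t(x)>0$ with $L_j-t(x)\delta_x$ on the relative boundary. Choose $x$, and a supporting $f_j$ annihilated by $L_{j+1}=L_j-t(x)\delta_x$, so as to maximize the drop. Call this a *paid* step.

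Set
$$X_{j+1}=X_j\cap\{f_j=0\},\qquad \mathfrak g_{j+1}=\{B\in\mathfrak g_j: Bf_j\in\mathbb Rf_j+I(X_j)\}.$$
Then $L_{j+1}\in\mathcal C(X_{j+1})$, and $\mathfrak g_{j+1}$ contains $\mathrm{Id}$ and preserves $X_{j+1}$. After $s$ steps $X_s=\emptyset$, and we have written $L$ with one evaluation per paid step.

For $B\in\mathfrak g_j$ and $[z]\in X_{j+1}$, the function $f_j(e^{tB}z)$ is minimal at $t=0$. Hence $\mathfrak g_jf_j\subset I(X_{j+1})$, and
$$\operatorname{drop}(f_j)\ge1+\dim\mathfrak g_j-\dim\mathfrak g_{j+1}.\tag{1}$$
If $\mathfrak g_s=\mathbb R\,\mathrm{Id}$, summing gives $s\le h(X)-\dim\mathfrak g+1$. For a boundary point the first step is unpaid. So it remains to show that there are at most $N-\beta$ paid steps when $\mathfrak g_s$ contains a nonscalar $B$.

For $\lambda\in\mathbb R$, let $V_\lambda$ be the space of $z$ for which $e^{-\lambda t}e^{tB}z$ is bounded on $\mathbb R$. These subspaces are linearly independent.

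*Case 1: some $V_\lambda$ is $\mathbb R^m$.* Replace $B$ by $B-\lambda\,\mathrm{Id}$. Then $B\neq0$ is diagonalizable over $\mathbb C$ with imaginary eigenvalues, and so is its action on $S_D$. The real eigenvector $f_j\in I(X_{j+1})/I(X_j)$ is therefore killed by $B$. Thus $s\le\dim\ker(B|S_D)$.

Choose eigencoordinates that include a conjugate pair $\ell,\bar\ell$ with nonzero eigenvalues. For each monomial $\mu$ of degree $D-1$ in the other coordinates, one of $\ell\mu,\bar\ell\mu$ has nonzero eigenvalue. Hence $s\le N-N_{D-1}(m-2)$.

*Case 2: all $V_\lambda$ are proper.* We use a connectedness argument in the spirit of the Fenchel–Bunt theorem. Consider a paid step of drop 1. For every $x$, the supporting form at $L_j-t(x)\delta_x$ is unique up to scale modulo $I(X_j)$, since a sum of two independent ones has drop at least 2. Call it $f_x$, normalized by $L_j(f_x)=1$. Then $f_x(x)=1/t(x)>0$.

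The normalized supporting forms form a compact set, so $f_x$ is continuous in $x$. It exposes a facet, and there are only countably many facets. Hence $f_x$ does not change as $x$ runs over the closure of a projective orbit of $e^{tB}$, and it is positive on that compact set. The argument for (1) gives $f_x(e^{tB}x)=e^{\chi t}f_x(x)$ for some real $\chi$. Therefore $x\in V_{\chi/D}$.

So $X_j\subset\bigcup\mathbb P(V_\lambda)$, which gives $h(X_j)\le N_D(m-1)+1$. Thus at most $N_D(m-1)+1$ paid steps have drop 1. The total drop is at most $N$, so the number of paid steps is at most $\frac12(N+N_D(m-1)+1)\le N-\beta$. ∎

**Proof of Theorem B, assuming Theorem C.** Apply the lemma to $X=\mathbb{RP}^n$ and $\mathfrak g=\mathfrak{gl}_m$ to get the bounds $r+1$ and $r$. A moment functional on $\mathbb R^n$ is finitely atomic [10], so it lies in $\mathcal C(X)$ for a ball $X\subset\mathbb R^n$. The ball is preserved by a conjugate of $\mathfrak{so}(1,n)\oplus\mathbb R\,\mathrm{Id}$. This gives the upper bound on $C_{\rm aff}$.

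For $f$ and $Z$ as in Theorem C, the polyhedral cone $\mathcal C(Z)$ has dimension $r$. Choose $L_*\in\mathcal C(Z)$ outside all subspaces spanned by $r-1$ evaluations at points of $Z$. Since $L_*(f)=0$, every representation of $L_*$ is supported on $Z$. So $L_*$ is a boundary point of rank $r$. ∎

## 3. Proof of Theorem A, assuming Theorem C

### The lower bound

This is the limiting argument of [4]. Suppose mixtures of $r-1$ Gaussians converge to $L_*$. Along a subsequence, each weighted component converges to a functional in $\mathcal C$ that annihilates $f$, and hence lies in $\mathcal C(Z)$.

If this limit is nonzero, it has positive mass because $Z\subset\mathbb R^n$. The weights, means and covariances then converge. The limit is a possibly degenerate Gaussian supported on the finite set $Z$, so it is one atom. Thus $L_*$ has rank less than $r$, a contradiction. All interior points near $L_*$ therefore need at least $r$ Gaussians.

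### The upper bound

For $\Sigma\succ0$ and any form $q$, put
$$\gamma_{z,\Sigma}(q)=\mathbb E\,q(z_0,z'+\omega),\qquad\omega\sim\mathcal N(0,\Sigma).$$
If $z_0\ne0$, call this component *finite*. On $S_D$ it is then a positive multiple of $\mathcal N(z'/z_0,\Sigma/z_0^2)$. Let $L$ be an interior point of $\mathcal C$, with $n$ large.

**Step 1: deconvolve until the boundary is reached.** This idea goes back to Lindsay [8] in dimension one. Define
$$T_tq(z)=\gamma_{z,\,t|z|^2\mathrm{Id}}(q)=\sum_i\frac{(t|z|^2/2)^i}{i!}(\nabla_{z'}^2)^iq(z).$$
For $t\ge0$ this operator is invertible on every $S_j$. Indeed, it is triangular with respect to powers of $z_0$, and its diagonal blocks multiply $|z'|^{2l}\cdot(\text{harmonic form})$ by a scalar at least 1.

If $L=L'\circ T_t$ with $L'\in\mathcal C$, then $L(|z'|^D)\ge t^dL(z_0^D)$, which bounds $t$. So for some $t>0$ we have $L'=L\circ T_t^{-1}\in\partial\mathcal C$. Take a shortest representation $L'=\sum_{i=1}^k\delta_{z^i}$. By Theorem B(1), $k\le r$, and
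$$L=\sum_{i=1}^k\gamma_i,\qquad \gamma_i=\gamma_{z^i,\,t|z^i|^2\mathrm{Id}}.$$
Some component is finite, since $L(z_0^D)>0$. We must make all components finite.

**Step 2: a perturbation criterion.** Define
$$W=\{g\in S_D:\gamma_i(g)=\gamma_i(\partial_ag)=\gamma_i(\partial_a\partial_bg)=0\text{ for all }i\text{ and }1\le a,b\le n\},$$
$$E=\{q\in S_{D-2}:\gamma_i(q)=0\text{ for all }i\},\qquad e=\dim E.$$
The space $W$ is the annihilator of the image of the differential of the mixture map with respect to the weights, the vectors $z'$ and the covariances. If $W=0$, the implicit function theorem lets us perturb every $z^i_0$ while keeping $L$ fixed, and we are done.

Because some component is finite, $E$ contains no nonzero constant polynomial. Likewise, neither $g\in W$ nor a directional derivative of $g$ is a nonzero constant. The second derivatives of $g$ lie in $E$, so $E=0$ implies $W=0$.

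We can achieve $E=0$ by adding at most $(D-1)e$ components. Take a finite component $\mathcal N(\mu,\Sigma)$ and a small vector $u$. Replace half of its weight by the mixture of the $\mathcal N(\mu+s_lu,\Sigma-uu^T)$, using the nodes $s_l$ and weights of the $(D-1)$-point Gauss–Hermite rule. This preserves all moments of degree at most $D$.

For $0\ne q\in E$ and generic $u$, the expectation of $q$ under $\mathcal N(\mu+su,\Sigma-uu^T)$ is a nonzero polynomial in $s$ of degree at most $D-2$. It cannot vanish at all the nodes, so $E$ shrinks. It now suffices to prove:
$$W\ne0\quad\Longrightarrow\quad k+(D-1)e\le r.\tag{2}$$

**Step 3: proof of (2).** The $\delta_{z^i}$ are linearly independent and annihilate $S_2\cdot T_tE$. Two distinct monomials of degree $D-2$ have at most $m$ common multiples of degree $D$. For $e\ge3$, counting multiples of leading monomials gives
$$N-k\ge\dim(S_2\cdot T_tE)\ge\max\Big\{3N_2(m)-3m,\ eN_2(m)\big/\tbinom D2\Big\}\ge m^2+De$$
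when $m$ is large. This proves (2) for $e\ge3$.

Now let $e\le2$ and $0\ne g\in W$. Let $E_g\subset E$ be the nonzero span of the second derivatives of $g$. We show $k\le r-2D$.

*Suppose $\dim E_g=2$.* If $\mu$ is the leading monomial of a nonzero directional derivative of $g$ on $\mathbb R^n$, then $\mu\neq1$. For every variable $z_a$ dividing $\mu$, the quotient $\mu/z_a$ is one of the two leading monomials of $E$, and neither of these is 1. So every variable of $\mu$ occurs in one of those two monomials. This leaves at most $4D$ possibilities for $\mu$.

After an orthogonal change of variables, $g$ therefore depends only on $z_0,\dots,z_{4D}$. The common zero set $X$ of $T_tE_g$ contains all $z^i$ and is preserved by $\mathfrak{so}(n-4D)$. Also $h(X)\le N-(2N_2(m)-m)=r$. Lemma 2.1 and the minimality of $k$ give $k\le r-2D$.

*Suppose $\dim E_g=1$.* The Hessian of $g$ is $qB$, with $B$ a constant matrix and $q$ nonconstant. Symmetry of third derivatives shows that the columns of $B$ are parallel to $\nabla q$, so $B$ has rank one. Since $g$ has no nonzero constant derivative, we may assume $g=\varphi(z_1)$ on $\mathbb R^n$. Let $j=\deg\varphi$.

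If a finite component has first marginal $\mathcal N(\mu,s)$, then $\mu$ is a multiple real root of $e^{s\partial^2/2}\varphi$. There are at most $j/2$ such pairs $(\mu,s)$, by Sturm's classical argument. A $\nu$-fold root $\mu$ at time $s_0$ splits into simple roots $\mu+\sqrt{s_0-s}\,(x_l+o(1))$, where the $x_l$ are the roots of the $\nu$-th Hermite polynomial. Hence the number of real roots is constant between finitely many times, and it drops by at least two for each multiple real root.

If $j=D$, all components are finite, since $\gamma_i(\partial_1^2g)\ne0$ when $z^i_0=0$. If $j<D$, there are at most $d-1$ values of $\mu$, and we add the hyperplane $z_0=0$. In both cases all $z^i$ lie in the zero set $X$ of a nonzero form in $(z_0,z_1)$ of degree at most $d\le D-2$.

Thus $h(X)\le N-N_2(m)$. The set $X$ is preserved by $\mathrm{Id}$ and by the $m(m-2)$-dimensional space of matrices whose rows 0 and 1 vanish. Lemma 2.1 again gives $k\le r-2D$. ∎

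## 4. Building blocks

We now turn to Theorem C. We split the $n$ variables into many blocks $v_i$ of bounded size. Our polynomial will be a small perturbation of
$$\frac{k}{\eta^2}\sum_{i=1}^k|Q(v_i)|^2+\frac1{\eta^2}\Big(\sum_{i=1}^k\psi(v_i)-s\Big)^2-1,$$
where $Q$ is a square system of degree $d$, the polynomial $\psi$ has degree $d$, and $\eta$ is tiny. At a low local minimum, every block is near a zero of $Q$. The minimum value depends only on how often each zero occurs, so it is indexed by a lattice point. Equidistribution will let us prescribe which lattice points give values close to zero.

In this section $v\in\mathbb C^c$, and $\mathcal P_j$ is the space of polynomials of degree at most $j$. A bar denotes the degree-$d$ part, and $\langle Q\rangle$ is the linear span of the entries of $Q$.

Call $Q\in\mathcal P_d^c$ *regular* if $\bar Q$ vanishes only at $0$ and the zero set $A$ of $Q$ has $d^c$ points. Let $\mathcal U$ be a monomial basis of $\mathbb C[v]/(\bar Q)$. Since $\bar Q$ is a regular sequence,
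$$\{uQ^\alpha:u\in\mathcal U,\ \deg u+d|\alpha|\le j\}\text{ is a basis of }\mathcal P_j.\tag{3}$$
In particular $\mathcal U$ is a basis of $\mathbb C^A$, and its elements of degree at most $j$ span $R_j:=\mathcal P_j|_A$.

For $\xi:A\to\mathbb C^c$ write $\xi(p)=\xi\cdot\nabla p\in\mathbb C^A$. Given $\psi\in\mathcal P_d$, define $w:A\to\mathbb C^c$ by
$$\nabla\psi(a)=\sum_lw_l(a)\nabla Q_l(a).$$
Every $g:A\to\mathbb C^c$ equals $\xi(Q)$ for a unique $\xi$, and then $\xi(\psi)=g\cdot w$.

**Proposition 4.1.** *For all large $c$, a generic pair $(Q,\psi)$ has the following properties.*

- **(B1)** *If $\xi(Q_1),\dots,\xi(Q_c),\xi(\psi)\in R_d$, then $\xi$ is affine.*
- **(B2)** *The functions $1,\psi,w_l,w_lw_j$ $(l\le j)$ are linearly independent on $A$.*
- **(B3)** *We have $\bar\psi\notin\langle\bar Q\rangle$. A linear vector field preserving both $\langle\bar Q\rangle$ and $\langle\bar Q,\bar\psi\rangle$ is a multiple of the Euler field $\sum v_l\partial_l$.*
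- **(B4)** *No nonzero affine $\xi$ has $\xi(Q_l)\in\langle Q\rangle+\mathcal P_{d-2}$ for all $l$.*

*Proof.* Each property says that a linear map has the largest possible rank. For (B1) it is the map $(g_0,g)\mapsto g_0-g\cdot w$ on $R_d\times R_d^c$, whose kernel always contains the pairs $(\xi(\psi),\xi(Q))$ with $\xi$ affine. So each property is Zariski open, and it suffices to give one example for each. In the first two examples, indices are taken modulo $c$.

**(B3) and (B4).** Take $Q_l=v_l^d+v_{l+1}^{d-1}$ and $\psi=(\sum v_l)^d$. A linear field preserving $\langle\bar Q\rangle$ is diagonal, say $\sum\lambda_lv_l\partial_l$. If it also preserves $\langle\bar Q,\bar\psi\rangle$, all mixed monomials of degree $d$ have the same weight, so the $\lambda_l$ agree. For $\xi=\sum(\lambda_lv_l+\kappa_l)\partial_l$,
$$\xi(Q_l)\equiv d\lambda_lQ_l+d\kappa_lv_l^{d-1}+((d-1)\lambda_{l+1}-d\lambda_l)v_{l+1}^{d-1}\pmod{\mathcal P_{d-2}}.$$
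The condition in (B4) therefore forces $\kappa=\lambda=0$.

**(B2).** Take $Q_l=v_l^d-1$ and $\psi=\sum(v_l+v_lv_{l+1})$. Then $x_l:=dw_l=v_l(1+v_{l-1}+v_{l+1})$. In a relation
$$\sum_{l\le j}S_{lj}x_lx_j+\sum\lambda_lx_l+\alpha\psi+\alpha'=0,$$
compare monomials modulo $v_l^d=1$, in the following order.

- The coefficient of $v_lv_j$ gives $S_{lj}=0$ at cyclic distance at least 3.
- The coefficients of $v_{l-1}v_lv_{l+2}v_{l+3}$, of $v_{l-1}v_lv_{l+1}v_{l+2}$, and of $v_{l-1}v_l^2v_{l+1}$ then give $S_{lj}=0$ at distances 2, 1 and 0.
- The coefficients of $v_l$ and $v_lv_{l+1}$ give $\lambda_l+\alpha=\lambda_l+\lambda_{l+1}+\alpha=0$.

So the relation is trivial.

**(B1), the example.** Write $v=(t,y)\in\mathbb C^{c-3}\times\mathbb C^3$ and put $e=d+1$. Choose linear forms $s_1,\dots,s_e$ in $t$ and a set of monomials $t^\beta$ such that:

- (a) every $e\times e$ minor of the coefficient matrix of $s$ is nonzero;
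- (b) the products $t^\beta s^\alpha$ of degree at most $5d$ form a basis of $\mathbb C[t]/(t_1^d,t_2^d,\dots)$ in degrees at most $5d$.

To obtain these, split the $t_l$ into $e$ groups of size at least $10d$, and let $s_i$ be the sum of the $i$-th group. In $\mathbb C[t_1,\dots,t_p]/(t_l^d)$, multiplication by $\sum t_l$ is injective in degrees below $(d-1)p/2$ [12]. Taking tensor products gives (b), and a small perturbation gives (a) as well.

Choose generic polynomials $P_1,P_2,P_3,\psi$ of degree $d$ in $(s,y)\in\mathbb C^{e+3}$, and put
$$Q=(t_l^d-1;\ P_j(s(t),y)).$$
By genericity, $Q$ is regular, and the following hold.

- The variety $Y=\{P=0\}$ is smooth and irreducible. The $4\times3$ matrix $\partial(P,\psi)/\partial y$ has rank 3 outside a subset of codimension 2 in $Y$.
- The projective complete intersections $\{\bar P=0\}$ and $\{\bar P=\bar\psi=0\}$ are smooth. The associated graded ring of $\mathbb C[Y]$ is $\Gamma=\mathbb C[s,y]/(\bar P)$, a Cohen–Macaulay domain of dimension $e$.

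A monomial basis $\{y^\gamma\}$ of $\mathbb C[y]/(\bar P(0,y))$ is a basis, compatible with degrees, both of $\mathbb C[Y]$ over $\mathbb C[s]$ and of $\mathbb C^A$ over $\mathbb C[t]/(t_l^d-1)$. Hence (b) gives
$$R_j\cong\bigoplus_\beta t^\beta\,\mathbb C[Y]_{\le j-|\beta|}\qquad(j\le5d).\tag{4}$$

**(B1), removing poles.** Let $\xi$ satisfy the hypothesis. Then $\xi(t_l)\in t_lR_d$, so $\xi(s_i)\in R_{d+1}$. By the chain rule, on $A$,
$$\det\Big[\ \frac{\partial(P,\psi)}{\partial y}\ \Big|\ \xi(P,\psi)-\sum_i\xi(s_i)\frac{\partial(P,\psi)}{\partial s_i}\ \Big]=0.$$
This relation is linear in $\xi(s),\xi(P),\xi(\psi)$, and all its terms have degree at most $5d$. By (4), it holds on $Y$ for each $t^\beta$-component separately.

So there is a rational vector field $\xi_\beta:Y\dashrightarrow\mathbb C^{e+3}$ whose values on $s,P,\psi$ are these components. The differentials $ds,dP,d\psi$ span the cotangent space of $\mathbb C^{e+3}$ outside codimension 2 in $Y$. Hence $\xi_\beta$ has no poles, and it is polynomial. On $A$, the $(s,y)$-part of $\xi$ equals $\sum t^\beta\xi_\beta$.

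**(B1), bounding degrees.** Suppose $\xi_\beta\ne0$ has degree $\nu>1-|\beta|$. Since $\xi_\beta(P)$ and $\xi_\beta(\psi)$ have degree at most $d-|\beta|$, the top part of $\xi_\beta$ is a nonzero syzygy, over $\Gamma$, of the $4\times(e+3)$ Jacobian matrix of $(\bar P,\bar\psi)$. Its $s$-components do not all vanish, because $\det(\partial\bar P/\partial y)\ne0$ in the domain $\Gamma$. So $\nu\le d+1$.

By smoothness and Euler's identity, the maximal minors of this Jacobian vanish only at the vertex of $\operatorname{Spec}\Gamma$. Their ideal thus has grade $e=(e+3)-4+1$. In this situation the Buchsbaum–Rim complex is exact [6, Theorem A2.10], so the syzygies are generated by vectors of maximal minors. These have degree $4(d-1)>d+1$, a contradiction. Therefore $\xi(s_i),\xi(y_j)\in R_1$.

Finally, expand $\xi(t_l)\in t_lR_d$ in the basis $t^\alpha y^\gamma$ with all $\alpha_i<d$. A basis monomial of degree at least 2 can occur only if it is divisible by $t_l$ and has degree at most $d+1$. So it occurs for at most $e$ indices $l$. By (a) and $\xi(s_i)\in R_1$, its coefficients all vanish. Thus $\xi$ is affine. ∎

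## 5. The limiting model

Fix a large $c$. To reach every large $n$, we use two block types $\tau=1,2$, of sizes $c_1=c$ and $c_2=c+1$.

Choose real pairs $(Q^\tau,\psi^\tau)$ satisfying (B1)–(B4), with real zero sets $A_\tau$ and with $\psi^\tau$ injective on $A_\tau$. Generic choices near $Q_l=\prod_{j=1}^d(v_l-j)$ work. Add constants so that $\psi^\tau$ has minimum $0$ on $A_\tau$, attained at $o_\tau$. Write $\theta$ for these data. We omit $\tau$ when it is clear.

Put $A=A_1\sqcup A_2$, $A'=A\setminus\{o_1,o_2\}$, $\rho=|A'|$ and $\kappa=\frac14\min_{A'}\psi$. For $\pi\in\mathbb R^A$ write $[g]_\tau=\sum_{a\in A_\tau}\pi_ag(a)$. Define
$$\Pi=\{\pi:[1]_1=[1]_2=\tfrac12,\ [\psi]_1+[\psi]_2=\kappa\},\qquad \Delta=\{\pi\in\Pi:\pi_a\ge0\text{ for }a\in A'\},$$
$$b(\pi)=1+[\,|w|^2\,]_1+[\,|w|^2\,]_2 .$$
Then $\Delta$ is a simplex with $\rho$ vertices, and $\pi_{o_\tau}\ge\frac14$ on it.

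Fix $u_*\in\mathcal U_1$ of degree $d$ occurring in $\psi^1|_{A_1}$; it exists by (B3). The functions $[u]_\tau$ with $1\ne u\in\mathcal U_\tau$, omitting $[u_*]_1$, are affine coordinates on $\Pi$.

Let $K$ be a set of *marked* indices, $D$ of each type. Introduce the following formal *letters*, for $u\in\mathcal U_\tau$ and $\alpha\in\mathbb N^{c_\tau}$ with $(u,\alpha)\ne(1,0)$. We omit the letter $p^1_{u_*,0}$. Each letter has a *limit*, which is a function of $\pi\in\Delta$ and of labels $a_i\in A_{\tau(i)}$, $i\in K$.

| Letter | Degree | Order | Limit |
|---|---|---|---|
| $\sigma$ | $d$ | $1$ | $b^{-1/2}$ |
| $p^\tau_{u,\alpha}$ | $\deg u+d\lvert\alpha\rvert$ | $\lvert\alpha\rvert$ | $b^{-\lvert\alpha\rvert/2}[uw^\alpha]_\tau$ |
| $q^i_{u,\alpha}$, $i\in K$ | $\deg u+d\lvert\alpha\rvert$ | $\lvert\alpha\rvert$ | $b^{-\lvert\alpha\rvert/2}(uw^\alpha)(a_i)$ |

A *word* is a commutative product of letters, possibly empty, of total degree at most $D$, with at most one letter $q^i$ for each $i$. Its order is at most 2. It is *symmetric* if it has no letter $q^i$. Extend limits multiplicatively to words, and linearly to their formal span. The combination
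$$\mathcal E=\sigma^2+\sum_{\tau,l}p^\tau_{1,2e_l}$$
has limit 1. Let $\ell=(D+1)(c_1+c_2)$, the number of words of degree 1.

**Lemma 5.1.** *The kernel of the limit map has dimension at most $(\ell+1)^2+c_1^2+c_2^2$. It contains no nonzero combination of words of degree at most 2.*

*Proof.* Write the limit of a combination as $\phi_0+b^{-1/2}\phi_1+b^{-1}\phi_2$, where $\phi_j$ is polynomial in $\pi$ and comes from the words of order $j$. By (B2), the functions $[w_l]_\tau$ and $[w_lw_j]_\tau$ are affinely independent on $\Pi$. In particular $b$ is nonconstant, so $\sqrt b$ is not rational. The limit therefore vanishes exactly when
$$b\phi_0+\phi_2=0\qquad\text{and}\qquad\phi_1=0.$$

Functions of $(\pi,(a_i))$ that are polynomial in $\pi$ have a basis consisting of products $\prod_{i\in K}u_i(a_i)$ times monomials in the coordinates $[u]_\tau$. The limits of words of order 0 are distinct members of this basis.

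*Even order.* The function $\phi_2$ is a polynomial of degree at most 2 in the $[w_l]_\tau$ and $w_l(a_i)$, plus a constant linear combination of the $[w_lw_j]_\tau$. Choose a direction in $\Pi$ along which all $[w_l]_\tau$ are constant and $b$ increases. Along lines in this direction, $\phi_2$ is affine, with slope independent of the line and the labels. So $b\phi_0=-\phi_2$ forces $\phi_0$ to be constant.

After subtracting a multiple of $\mathcal E-1$, we have $\phi_0=\phi_2=0$. By (B2), all coefficients then vanish. Thus the even kernel is spanned by $\mathcal E-1$.

*Order one.* Since $g\cdot w=\xi(\psi)$ for $g=\xi(Q)$, we can write
$$\phi_1=\phi+\sum_{i,\mu}\mu\cdot\xi_{i\mu}(\psi)(a_i)+\sum_{\tau,\mu}\mu\cdot[\xi_{\tau\mu}(\psi)]_\tau .$$
Here $\mu$ runs over words of order 0 and degree at most $d$, without the index $i$ in the first sum. The term $\phi$ is a combination of such words. Each field $\xi_{i\mu}$ or $\xi_{\tau\mu}$ satisfies $\xi(Q_l)\in R_{d-\deg\mu}$ for all $l$. These data determine the original combination.

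Suppose $\phi_1=0$. A basis element $\mu\,u(a_i)$ or $\mu\,[u]_\tau$ with $\deg u>d$ can arise from only one summand. Hence every $\xi(\psi)$ lies in $R_d$, and every $\xi$ is affine by (B1). By (B4), $\xi=0$ when $\deg\mu\ge2$.

Let $\deg\mu=1$. The linear parts $\xi'$ preserve $\langle\bar Q\rangle$. Compare the basis elements $\mu\,u(a_i)$ and $\mu\,[u]_\tau$ with $\deg u=d\ge2$. Modulo $\langle\bar Q\rangle$ we get
$$\xi'_{i\mu}(\bar\psi)\equiv0,\qquad\xi'_{\tau\mu}(\bar\psi^\tau)\equiv\lambda_\mu\bar\psi^\tau,$$
with $\lambda_\mu$ independent of $\tau$. By (B3), $\xi'_{i\mu}=0$, and $\xi'_{1\mu},\xi'_{2\mu}$ are the same multiple of the Euler field.

We count the remaining parameters; $\phi$ is determined by them.

- Each marked index $i$, of type $\tau$, gives $c_\tau(c_\tau+1)+(\ell-c_\tau)c_\tau=c_\tau(\ell+1)$.
- Each type $\tau$ gives $c_\tau(\ell+1)+c_\tau^2$.
- The $\lambda_\mu$ give $\ell$ more.

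The total is $\ell(\ell+1)+\ell+c_1^2+c_2^2$. Adding the even kernel gives the stated bound.

In degree at most 2, the even kernel is zero, and all $\xi(Q_l)$ lie in $R_{d-2}$. So (B4) gives the last assertion. ∎

## 6. Prescribing the low local minima

Let $\mathcal F$ be the span of the limits of symmetric words, and let $M=\dim\mathcal F$. Then $M=O_d(c^D)$, whereas $\rho\ge2^c$. We take $c$ so large that $M\le\rho$.

Choose points $\pi^1,\dots,\pi^\rho$ in the interior of $\Delta$, one near each vertex, such that:

- every point of $\Delta$ has barycentric coordinates greater than $-1$ with respect to the $\pi^j$;
- evaluation at $\pi^1,\dots,\pi^M$ is an isomorphism $\mathcal F\to\mathbb R^M$.

The second condition can be met because $\mathcal F$ consists of analytic functions.

For large $n$, write $n=c_1k_1+c_2k_2$ with $k_1-k_2$ bounded, and put $k=k_1+k_2$. Split the variables into blocks $v_1,\dots,v_k$, of which $k_\tau$ have type $\tau$. A *state* is a choice of $a_i\in A_{\tau(i)}$ for each block. Its *histogram* $\nu\in\mathbb N^A$ counts the occurrences of each point of $A$. For data near $\theta$, the zeros of $Q^\tau$ move analytically, and we keep their names.

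We use the following result.

**Theorem (Shah [11, Theorem 1.2]).** *Let $\varphi:[0,1]\to\mathbb R^{\rho-1}$ be analytic, with image in no proper affine subspace. As $t\to\infty$, the lattices*
$$\operatorname{diag}(e^{(\rho-1)t},e^{-t},\dots,e^{-t})\begin{pmatrix}1&\varphi(x)\\0&\mathrm{Id}\end{pmatrix}\mathbb Z^\rho,\qquad x\text{ uniform in }[0,1],$$
*equidistribute in $\mathrm{SL}_\rho(\mathbb R)/\mathrm{SL}_\rho(\mathbb Z)$.*

Put $H=2(1+\max_A|w|^2)^{1/2}$.

**Lemma 6.1.** *For all large $n$ one can choose data $\theta_n\to\theta$, a number $0<\eta=O(k^{1-\rho})$, and $s\in\mathbb R$, with the following property. Using the data $\theta_n$, put*
$$\sigma_0(\nu)=\eta^{-1}\Big(\sum_a\nu_a\psi(a)-s\Big).$$
*Then exactly $M$ histograms $\nu^1,\dots,\nu^M$ satisfy $|\sigma_0|\le H$, and*
$$\nu^j/k\to\pi^j,\qquad\sigma_0(\nu^j)\to\sqrt{b(\pi^j)}.$$

*Proof.* For $a\in A'\cap A_\tau$ put $x_a=\psi(a)-\psi(o_\tau)$. We first show that these are linearly independent functions of the data near $\theta$.

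A relation, being linear in the $\psi^\tau$, would give $\sum_{a\in A_\tau}\lambda_a\psi(a)=0$ for all $\psi$ and all $Q$ near $Q^\tau$, with $\sum\lambda_a=0$. The monodromy group of the zeros of a generic system is the full symmetric group. This is the monodromy lemma for hyperplane sections of an irreducible curve [1, Ch. III, §1], applied to the $d$-th Veronese image of $\{Q_1=\dots=Q_{c_\tau-1}=0\}$. Continuing the relation along transpositions shows that the $\lambda_a$ are equal, hence zero.

Fix $a_*\in A'$, and identify $\Pi$ with $\mathbb R^{\rho-1}$ through the coordinates $\pi_a$, $a\in A'\setminus\{a_*\}$. Put $y_j=\sqrt{b(\pi^j)}$ for $j\le M$ and $y_j=3H/2$ for $j>M$. Let $\mathfrak L\subset\mathbb R\times\Pi$ be the affine lattice generated by the points $(y_j,\pi^j)$ and the translation $(3H,0)$. Let $V$ be its covolume.

A point of $\mathfrak L$ over $\Delta$ has integer barycentric coordinates greater than $-1$, so it lies over some $\pi^j$. Hence $\mathfrak L$ meets $[-H,H]\times\Delta$ exactly in the $M$ interior points $(y_j,\pi^j)$, $j\le M$.

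Set $\eta=x_{a_*}k^{1-\rho}/V$. A histogram is determined by its entries in $\mathbb Z^{A'}$. The linear part of the map
$$\nu\mapsto\big(\sigma_0(\nu),\,(\nu_a/k)_{a\in A'\setminus\{a_*\}}\big)\tag{5}$$
is $\operatorname{diag}(V,1,\dots,1)$ times the matrix in Shah's theorem, with $e^t=k$ and $\varphi=(x_a/x_{a_*})_{a\ne a_*}$.

Every small ball around $\theta$ contains a polynomial curve along which the $x_a$ stay linearly independent. Apply Shah's theorem to such curves, shrinking the ball slowly as $n\to\infty$. We obtain $\theta_n\to\theta$ such that the image of $\mathbb Z^{A'}$ under the linear part of (5) converges to the translation lattice of $\mathfrak L$.

Choose a histogram $\nu^1$ with $\nu^1/k\to\pi^1$, and choose $s$ so that $\sigma_0(\nu^1)=y_1$. The affine lattices given by (5) then converge to $\mathfrak L$.

Histograms with $|\sigma_0|\le H$ have $\nu/k$ within $o(1)$ of $\Delta$. So for large $n$ they correspond only to the $M$ points above. Conversely, the $M$ lattice points approaching these have positive entries, since the $\pi^j$ are interior. They are therefore histograms. ∎

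## 7. Proof of Theorem C

Use the data of Lemma 6.1. All constants below are independent of $n$. Mark $D$ blocks of each type, and realize the letters as polynomials on $\mathbb R^n$ by
$$\zeta_i=-\frac k\eta Q(v_i),\qquad\sigma=\frac1\eta\Big(\sum_i\psi(v_i)-s\Big),$$
$$p^\tau_{u,\alpha}=\frac1k\sum_{\tau(i)=\tau}u(v_i)\zeta_i^\alpha,\qquad q^i_{u,\alpha}=u(v_i)\zeta_i^\alpha.$$
Then $\mathcal E=\sigma^2+\|\zeta\|^2$, where $\|\zeta\|^2=\frac1k\sum|\zeta_i|^2$. Choose symmetric words $F_1,\dots,F_M$ whose limits $F_l^\infty$ form a basis of $\mathcal F$, and put
$$f_\lambda=\mathcal E-1+\sum_l\lambda_lF_l .$$

### Step 1: global control

We have $|v_i|^D\le C(1+|Q(v_i)|^2)\le C(1+|\zeta_i|^2)$. By Jensen's inequality, a letter $\sigma$ or $p^\tau_{u,\alpha}$ of degree $j$ is bounded by $C(1+\mathcal E)^{j/D}$. So $|F_l|\le C(1+\mathcal E)$. For $\lambda$ in a fixed small ball,
$$f_\lambda\ge\tfrac14(3\mathcal E-5).\tag{6}$$
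Thus $f_\lambda>0$ where $\mathcal E>2$, and the degree-$D$ part of $f_\lambda$ is positive definite.

### Step 2: local minima

If $\|\zeta\|\le2$, then $|Q(v_i)|\le2\eta/\sqrt k$, so each $v_i$ is close to a unique $a_i\in A_{\tau(i)}$. This region is therefore a disjoint union of charts, one per state. The map $\zeta$ identifies each chart with the ball $\|\zeta\|\le2$.

In a chart, Taylor's formula gives
$$\sigma=\sigma_0-\frac1k\sum_iw(a_i)\cdot\zeta_i+o(1),\qquad p^\tau_{u,\alpha}=\frac1k\sum_{\tau(i)=\tau}u(a_i)\zeta_i^\alpha+o(1).\tag{7}$$
The errors and their first two derivatives, measured with $\|\cdot\|$, are $O(\eta\sqrt k)=o(1)$. In particular, symmetric words are uniformly bounded in $C^2$.

By Cauchy–Schwarz, $\mathcal E\le2$ implies $|\sigma_0|<H$. So only the charts with histograms $\nu^1,\dots,\nu^M$ matter.

Fix a chart with histogram $\nu^j$, and put $b_n=1+\frac1k\sum|w(a_i)|^2\to b(\pi^j)$. Without the errors in (7), $\mathcal E$ is a quadratic function with Hessian at least 2. Its minimum is $\sigma_0^2/b_n\to1$, attained at
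$$\zeta_i^*=(\sigma_0/b_n)\,w(a_i).$$
Here $\|\zeta^*\|\le1+o(1)$ and $\sigma(\zeta^*)\to b(\pi^j)^{-1/2}$. Hence $F_l(\zeta^*)\to F_l^\infty(\pi^j)$.

For small $\lambda$ and large $n$, the Hessian of $f_\lambda$ is at least 1 on the chart, and its gradient at $\zeta^*$ is $O(|\lambda|)+o(1)$. So $f_\lambda$ has a unique minimizer in the chart, at distance $O(|\lambda|)+o(1)$ from $\zeta^*$. By symmetry, the minimum value depends only on $j$. It is continuous in $\lambda$ and equals
$$e_j(\lambda)=\sum_lF_l^\infty(\pi^j)\lambda_l+O(|\lambda|^2+\varepsilon_n),\qquad0<\varepsilon_n\to0.$$

The matrix $\mathbf F=(F_l^\infty(\pi^j))$ is invertible. For large $n$, the map $\lambda\mapsto\lambda-\mathbf F^{-1}e(\lambda)$ sends the ball of radius $\sqrt{\varepsilon_n}$ into itself. Brouwer's theorem gives $\lambda^{(n)}\to0$ with all $e_j(\lambda^{(n)})=0$.

Put $f=f_{\lambda^{(n)}}$. By (6), $f\ge0$ and $f$ has no real zeros at infinity. Its zero set $Z$ has exactly one point for each state with histogram in $\{\nu^1,\dots,\nu^M\}$.

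At such a point, uniqueness of the minimizer shows that $\zeta_i$ depends only on $a_i$. Every $a\in A$ occurs in a fraction of the blocks bounded away from zero. So $\|\zeta-\zeta^*\|\to0$ implies
$$\zeta_i\to b(\pi^j)^{-1/2}w(a_i)\quad\text{for each }i.$$
Thus the value of every word at this zero converges to its limit at $(\pi^j,(a_i)_{i\in K})$.

### Step 3: the equations of $Z$

Let $\mathfrak S=\mathfrak S_{k_1}\times\mathfrak S_{k_2}$ permute the blocks, and let $\mathfrak S'$ be the subgroup fixing each marked block. Both $f$ and $Z$ are $\mathfrak S$-invariant.

For $j\le D$, the words of degree at most $j$ span the $\mathfrak S'$-invariant polynomials of degree at most $j$. Indeed, multisymmetric polynomials are generated by power sums, compatibly with degree [13, Ch. II, §3], and we expand these and the polynomials in each marked block by (3). The omitted letter $p^1_{u_*,0}$ is a linear combination of $1$, $\sigma$, and other letters of degree at most $d$.

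For each $j\le M$ and each choice of marked labels, pick a corresponding point of $Z$. The matrix of values of all words at these points has fixed size, and it converges to the matrix of their limits.

For fixed labels, the limit of any word lies in $\mathcal F$, because the limit of $q^i_{u,\alpha}$ is then a constant multiple of the limit of $\sigma^{|\alpha|}$. A function in $\mathcal F$ vanishing at $\pi^1,\dots,\pi^M$ is zero. So the limit matrix has exactly the kernel of Lemma 5.1. Lower semicontinuity of rank gives, for large $n$,
$$\dim I(Z)^{\mathfrak S'}\le(\ell+1)^2+c_1^2+c_2^2,\tag{8}$$
and no nonzero $\mathfrak S'$-invariant quadric vanishes on $Z$.

Every monomial of degree at most $D$ has an $\mathfrak S$-translate fixed by $\mathfrak S'$. By complete reducibility, every nonzero $\mathfrak S$-subquotient of $S_2$ or $S_D$ therefore has a nonzero $\mathfrak S'$-fixed vector. In particular, no nonzero quadric vanishes on $Z$.

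Next, the map $B\mapsto Bf$ is injective on $\mathfrak{gl}_m$. If $Bf=0$, then $e^{tB}$ fixes each point of the finite set $Z$. The quadrics $z_i(Bz)_j-z_j(Bz)_i$ then vanish on $Z$, hence identically. So $B$ is scalar, and $Bf=0$ gives $B=0$.

Thus $J=\mathfrak{gl}_m f\subset I(Z)$ is isomorphic to $\mathfrak{gl}_m$ as an $\mathfrak S$-module. Under $\mathfrak S'$, the space $\mathbb R^m$ is the sum of $\ell+1$ trivial representations and, for each $\tau$, $c_\tau$ copies of the standard irreducible representation of $\mathfrak S_{k_\tau-D}$. Therefore
$$\dim J^{\mathfrak S'}=(\ell+1)^2+c_1^2+c_2^2.$$
By (8), the module $I(Z)/J$ has no nonzero $\mathfrak S'$-fixed vector, so it is zero. Hence $I(Z)=J$, with basis $\{z_i\partial_jf\}$. This proves Theorem C, and with it Theorems A and B. ∎

## References

1. E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.
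2. L. Baldi, G. Blekherman, R. Sinn, *Nonnegative polynomials and moment problems on algebraic curves*, arXiv:2407.06017.
3. P. J. di Dio, *The multidimensional truncated moment problem: Gaussian and log-normal mixtures, their Carathéodory numbers, and set of atoms*, Proc. Amer. Math. Soc. 147 (2019), 3021–3038.
4. P. J. di Dio, *The multidimensional truncated moment problem: Shape and Gaussian mixture reconstruction from derivatives of moments*, arXiv:1907.00790.
5. P. J. di Dio, M. Kummer, *The multidimensional truncated moment problem: Carathéodory numbers from Hilbert functions*, Math. Ann. 380 (2021); arXiv:1903.00598.
6. D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
7. P. González-Mazón, A. Hubard, R. Karasev, *Weak $(1-\epsilon)$-nets for polynomial superlevel sets*, arXiv:2308.14060.
8. B. G. Lindsay, *Moment matrices: applications in mixtures*, Ann. Statist. 17 (1989), 722–740.
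9. B. Reznick, *Sums of even powers of real linear forms*, Mem. Amer. Math. Soc. 96 (1992), no. 463.
10. H. Richter, *Parameterfreie Abschätzung und Realisierung von Erwartungswerten*, Bl. Deutsch. Ges. Versicherungsmath. 3 (1957), 147–161.
11. N. A. Shah, *Equidistribution of expanding translates of curves and Dirichlet's theorem on Diophantine approximation*, Invent. Math. 177 (2009), 509–532; arXiv:0802.3278.
12. R. P. Stanley, *Weyl groups, the hard Lefschetz theorem, and the Sperner property*, SIAM J. Algebraic Discrete Methods 1 (1980), 168–184.
13. H. Weyl, *The Classical Groups*, Princeton University Press, 1939.
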